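\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tho}{\mbox{\textup{\TH}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf A Short Solution of Hadamard's Problem for the Conformally
Invariant Scalar Wave Equation on Petrov Type III Space-Times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
ABSTRACT - Czapor, McLenaghan and Sasse showed that Huygens' principle fails
for the conformally invariant scalar wave equation on every space-time of
Petrov type III. We give a short proof by hand, starting from the two-index
and four-index necessary conditions. It needs neither the six-index condition
nor Gr\"obner bases.
\end{quote}

\begin{quote}
R\'ESUM\'E - Czapor, McLenaghan et Sasse ont montr\'e que le principe de
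Huygens est en d\'efaut pour l'\'equation des ondes scalaires conform\'ement
invariante sur tout espace-temps de type III de Petrov. Nous en donnons une
d\'emonstration courte, \`a la main, \`a partir des conditions n\'ecessaires
\`a deux et \`a quatre indices. Elle n'utilise ni la condition \`a six indices
ni les bases de Gr\"obner.
\end{quote}

\section{Introduction}

This paper concerns Hadamard's problem for the conformally invariant scalar
wave equation
\begin{equation}\label{wave}
\Box u+\tfrac16Ru=0
\end{equation}
and for the general, non-self-adjoint, scalar equation
\begin{equation}\label{nsa}
\Box u+A^a\partial_au+Cu=0
\end{equation}
on a four-dimensional space-time whose Weyl tensor is everywhere of Petrov
type III. The metric $g_{ab}$ has signature $(+---)$, wave operator $\Box$ and
scalar curvature $R$. All data are smooth. The arguments are local, and we
shrink the domain whenever this is convenient.

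Such an equation obeys {\it Huygens' principle} \cite{Had} if, in every Cauchy
problem, the solution at a point is determined by the data arbitrarily near
the set where the past null conoid of the point meets the initial surface.
{\it Hadamard's problem} asks when this happens. For (\ref{wave}) the property
is unaffected by a conformal change $\tilde g_{ab}=e^{2\phi}g_{ab}$.

Carminati and McLenaghan proposed to treat the problem one Petrov type at a
time. In type N, equation (\ref{wave}) obeys the principle precisely on the
space-times conformal to plane waves \cite{CM86}. In type D it never does
\cite{CM87,MW90,Wu89}. For type III, Czapor, McLenaghan and Sasse \cite{CMS}
obtained the following result, of which we give a new proof.

\begin{theorem}\label{main}
Huygens' principle fails for equation (\ref{wave}) on every space-time of
Petrov type III.
\end{theorem}

The general equation is reduced to (\ref{wave}) by a theorem of Anderson,
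McLenaghan and Sasse \cite{AMS}. We quote it without proof; it plays no part
in the proof of Theorem \ref{main}.

\begin{theorem}\label{ams}
If (\ref{nsa}) obeys Huygens' principle on a space-time of Petrov type III,
then it can be brought to the form (\ref{wave}) by changing coordinates and
multiplying the equation and the unknown by non-vanishing functions.
\end{theorem}

As in \cite{CMS}, the two theorems together give

\begin{theorem}
Huygens' principle fails for every equation (\ref{nsa}) on every space-time of
Petrov type III.
\end{theorem}

The only earlier proof of Theorem \ref{main} known to us has two stages.
Carminati and McLenaghan \cite{CM88} used the necessary conditions called III
and V to show that the repeated principal spinor is recurrent for a suitable
metric in the conformal class. They also proved the theorem when one of the
spin coefficients $\alpha,\beta,\pi$ of the canonical dyad vanishes. The case
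$\alpha\beta\pi\neq0$ was settled in \cite{CMS} by adding the six-index
condition VII of Rinke and W\"unsch \cite{RW} and computing Gr\"obner bases of
large polynomial systems.

We show that III and V suffice. They yield four differential equations, listed
in Lemma \ref{four}, which occur in Newman--Penrose form in \cite{CMS}. What
is new is the way they are used. Two of them say that the unknowns are
annihilated by a power of the operator $\eth$, so that they behave like
polynomials. When $\Phi_{11}\neq0$, the third equation is then dealt with by
comparing leading coefficients. When $\Phi_{11}=0$, the third equation turns a
derivative of the fourth into a positive expression.

Section \ref{basic} derives the four equations. Sections \ref{flat} and
\ref{curved} treat the cases $\Phi_{11}=0$ and $\Phi_{11}\neq0$, a division
taken from \cite{CMS}. Lemmas \ref{gauge} and \ref{last} are results of
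\cite{CM88}, and we prove them in full. Thus the proof of Theorem \ref{main}
assumes only conditions III and V and the standard identities of the
spin-coefficient formalism.

\section{Formalism and Basic Equations}\label{basic}

Suppose from now on that (\ref{wave}) obeys Huygens' principle on a space-time
of type III. We use the notation of Newman and Penrose \cite{NP}, with dyad
$o_A\iota^A=1$ and null tetrad $l,m,\bar m,n$. We also use the weighted
derivatives of Geroch, Held and Penrose \cite{GHP}. On a scalar of type
$\{p,q\}$, whose spin weight is $(p-q)/2$, these are
\[
\begin{aligned}
\tho&=D-p\epsilon-q\bar\epsilon, &\qquad \eth&=\delta-p\beta-q\bar\alpha,\\
\tho'&=\Delta-p\gamma-q\bar\gamma, & \eth'&=\bar\delta-p\alpha-q\bar\beta .
\end{aligned}
\]
Complex conjugation interchanges $\eth$ and $\eth'$. The Ricci identities,
Bianchi identities and commutators can be found in \cite[Ch.~4]{PR}.

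It is convenient to represent a symmetric spinor by the polynomial in $s,t$
obtained on contracting it with
\[
\xi^A=o^A+s\iota^A,\qquad
\eta^{\dot A}=\bar o^{\dot A}+t\bar\iota^{\dot A}.
\]
{\it Indices which are not displayed are contracted with $\xi$ and $\eta$.
Contractions with $\xi$, $\eta$ or the dyad are made after all covariant
derivatives have been taken.} Conjugation of a spinor conjugates the
coefficients of its polynomial and interchanges $s$ and $t$. The vector
$\xi^A\eta^{\dot A}$ is
\[
k=l+tm+s\bar m+stn .
\]

Put $Y_{ABC\dot A}=\nabla^K{}_{\dot A}\Psi_{ABCK}$. The two necessary
conditions for Huygens' principle that we need are
\begin{align}
(III)\quad&\nabla^K{}_{\dot A}Y_{ABK\dot B}
+\Phi^{KL}{}_{\dot A\dot B}\Psi_{ABKL}=0,\label{III}\\
(V)\quad&V:=3\nabla^a\Psi\,\nabla_a\bar\Psi-40Y\bar Y+W+\bar W\nonumber\\
&\qquad\quad-16\Psi^K\bar\Psi^{\dot K}\Phi_{K\dot K}
-32\Lambda\Psi\bar\Psi=0,\label{V}
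\end{align}
where, with $\nabla_k=k^a\nabla_a$,
\[
W=4Y_{\dot K}\nabla_k\bar\Psi^{\dot K}-4\bar\Psi^{\dot K}\nabla_kY_{\dot K}
+12\bar\Psi^{\dot K}\xi^K\nabla_{K\dot K}Y .
\]
Condition III, the vanishing of the Bach tensor, is due to G\"unther
\cite{Gu}. Condition V is due to McLenaghan \cite{Mc69} for empty space-times
and to W\"unsch \cite{Wu70} in general. The spinor forms come from
\cite{CM86,MW90,Wu89}; they are displayed together in \cite[Sect.~3]{MS},
where one takes $k_1=3$, $k_2=4$. Both conditions hold for every metric in the
conformal class. We write $V_{ij}$ and $W_{ij}$ for the coefficients of
$s^it^j$ in $V$ and $W$.

We now make these conditions explicit. The two principal spinors of
$\Psi_{ABCD}$ have constant multiplicities and can therefore be chosen
smoothly. Take $o$ along the triple one and $\iota$ along the simple one. Then
\[
\Psi=4\psi s^3,\qquad \psi:=\Psi_3\neq0,
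\]
and $\psi$ has type $\{-2,0\}$. Define the following quantities, and extend
them linearly in the vector $e$:
\[
\begin{array}{c|cccccc}
e&\nabla_e&\theta_e&\kappa_e&\pi_e&\tilde\kappa_e&\tilde\pi_e\\ \hline
l&\nabla_{00}&\tho&\kappa&\pi&\bar\kappa&\bar\pi\\
m&\nabla_{01}&\eth&\sigma&\mu&\bar\rho&\bar\lambda\\
\bar m&\nabla_{10}&\eth'&\rho&\lambda&\bar\sigma&\bar\mu\\
n&\nabla_{11}&\tho'&\tau&\nu&\bar\tau&\bar\nu
\end{array}
\]
For a symmetric spinor $F$ with $J$ undotted and $J'$ dotted indices, the
definition of the spin coefficients gives
\begin{equation}\label{rule}
\nabla_eF=\bigl[\theta_e+\kappa_e\partial_s+\pi_e(s^2\partial_s-Js)
+\tilde\kappa_e\partial_t+\tilde\pi_e(t^2\partial_t-J't)\bigr]F,
\end{equation}
where $\theta_e$ acts on the coefficients. Replacing one factor $\xi$ by
$\iota$ turns $F$ into $J^{-1}\partial_sF$, and replacing it by $o$ turns $F$
into $F-J^{-1}s\,\partial_sF$. Contractions are computed from
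$\chi^K\chi'_K=\chi_1\chi'_0-\chi_0\chi'_1$. In particular
\begin{equation}\label{dPsi}
\nabla_e\Psi=4(3\kappa_e\psi s^2+s^3\theta_e\psi-\pi_e\psi s^4),\qquad
\Psi^K\chi_K=\psi s^2(3\chi_0-s\chi_1).
\end{equation}
It follows that $Y=Y_0+tY_1$, where
\begin{gather}
Y_0=-6\kappa\psi s+as^2+bs^3,\qquad
Y_1=-6\sigma\psi s+cs^2+ds^3,\label{Y}\\
\begin{aligned}
a&=6\rho\psi-3\tho\psi,&\qquad b&=\eth'\psi+4\pi\psi,\\
c&=6\tau\psi-3\eth\psi,& d&=\tho'\psi+4\mu\psi .
\end{aligned}\label{abcd}
\end{gather}
With $Z_{ij}=\nabla_{0i}Y_j+s\nabla_{1i}Y_j$ and
$(\omega_0,\omega_1,\omega_2)=(3,2,-1)$, we also obtain from (\ref{dPsi})
\begin{align}
W={}&4(6\tilde\kappa_k\bar\psi t+3t^2\theta_k\bar\psi
-4\tilde\pi_k\bar\psi t^3)Y_0
-4(6\tilde\kappa_k\bar\psi t^2+t^3\theta_k\bar\psi)Y_1\nonumber\\
&+8\bar\psi t^2(3Z_{00}+5tZ_{01}-3tZ_{10}-t^2Z_{11}),\label{W}
\end{align}
\begin{equation}\label{Phi}
\Psi^K\bar\Psi^{\dot K}\Phi_{K\dot K}
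=|\psi|^2s^2t^2\sum_{i,j=0}^2\omega_i\omega_j\Phi_{ij}s^it^j .
\end{equation}
Finally, give the dotted indices in (\ref{III}) the values $i,j\in\{0,1\}$.
The curvature term becomes $2\psi(\Phi_{0,i+j}s-\Phi_{1,i+j}s^2)$. If $[F]_r$
denotes the coefficient of $s^r$, the coefficients of $s$ and $s^2$ in
(\ref{III}) give
\begin{align}
[\nabla_{0i}Y_j]_2&=[\nabla_{1i}Y_j]_1+3\psi\Phi_{0,i+j},\label{Ba}\\
[\nabla_{0i}Y_j]_3&=\tfrac13[\nabla_{1i}Y_j]_2-2\psi\Phi_{1,i+j}.\label{Bb}
\end{align}

\begin{lemma}\label{gauge}
After a conformal change of the metric,
\begin{equation}\label{red}
\kappa=\sigma=\rho=\tau=0,\qquad
\Phi_{00}=\Phi_{01}=\Phi_{02}=\Lambda=0,\qquad \tho\psi=0 .
\end{equation}
\end{lemma}

\begin{proof}
At $s=0$ only the second line of (\ref{W}) contributes to $V$, and there
$\nabla_eY_j=\kappa_e\partial_sY_j$. Hence
\[
V|_{s=0}=-48|\psi|^2t^2(3\kappa^2+2\kappa\sigma t-\sigma^2t^2),
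\]
so $\kappa=\sigma=0$. Now (\ref{rule}) and (\ref{Y}) give
\begin{equation}\label{dY}
\begin{aligned}
\nabla_eY_0&=2\kappa_eas+(\theta_ea+3\kappa_eb+\tilde\kappa_ec)s^2
+(\theta_eb-\pi_ea+\tilde\kappa_ed)s^3,\\
\nabla_eY_1&=2\kappa_ecs+(\theta_ec+3\kappa_ed-\tilde\pi_ea)s^2
+(\theta_ed-\pi_ec-\tilde\pi_eb)s^3 .
\end{aligned}
\end{equation}
Equation (\ref{Ba}) with $i=j=0$ reads $\tho a=2\rho a+3\psi\Phi_{00}$.
Therefore
\begin{align*}
W_{22}&=4(6\bar\rho\bar\psi+3\tho\bar\psi)a+24\bar\psi(\tho a+2\rho a)\\
&=-4|a|^2+48(2\rho+\bar\rho)\bar\psi a+72|\psi|^2\Phi_{00},\\
V_{22}&=-432|\rho\psi|^2-40|a|^2+2\re W_{22}-144|\psi|^2\Phi_{00}\\
&=-48\bigl(|a-(\rho+2\bar\rho)\psi|^2+8|\psi|^2(\im\rho)^2\bigr).
\end{align*}
Thus $\rho$ is real and $a=3\rho\psi$, for every metric in the conformal
class.

If the metric is multiplied by $e^{2\phi}$ and the tetrad vectors by
$e^{-\phi}$, then $\rho$ and $\tau$ become $e^{-\phi}(\rho-D\phi)$ and
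$e^{-\phi}(\tau-\delta\phi)$. Since $\rho$ is real, we can first arrange that
$\rho=0$. The Ricci identities then give
\begin{equation}\label{tau}
\Phi_{00}=\Phi_{01}=0,\quad \tho\tau=0,\quad
\eth\tau=\tau^2+\Phi_{02},\quad \eth'\tau=|\tau|^2+2\Lambda .
\end{equation}
As $\kappa=\rho=0$, the vectors $l,m,\bar m$ are tangent to a foliation by
null hypersurfaces. On these hypersurfaces the system $D\phi=0$,
$\delta\phi=\tau$, $\bar\delta\phi=\bar\tau$ has the integrability conditions
$\tho\tau=0$ and $\eth'\tau=\eth\bar\tau$, which hold by (\ref{tau}). So it
has a smooth real solution, and a second conformal change gives $\rho=\tau=0$.
For the new metric, (\ref{tau}) and $a=3\rho\psi$ yield the rest of
(\ref{red}).
\end{proof}

We keep this metric for the rest of the paper, and put
\[
h=\eth\psi,\qquad f=\eth'\psi .
\]
Then $a=0$, $c=-3h$ and $4\pi\psi=b-f$. The spin weights of $h,\psi,f,b$ are
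$0,-1,-2,-2$. Under (\ref{red}) the Bianchi identities include
\begin{gather}
\eth\Phi_{11}=\eth'\Phi_{11}=0,\label{Bi1}\\
\begin{gathered}
\tho\Phi_{21}=2\pi\Phi_{11},\qquad \eth'\Phi_{21}=2\lambda\Phi_{11}-b,\\
\eth\Phi_{21}=(\tho'+2\mu)\Phi_{11}+\bar h,
\end{gathered}\label{Bi2}\\
\eth'\Phi_{22}=(\tho'+2\bar\mu)\Phi_{21}+2\lambda\Phi_{12}-2\nu\Phi_{11}-d .
\label{Bi3}
\end{gather}
The commutators $[\tho,\eth]=\bar\pi\tho$ and $[\tho,\eth']=\pi\tho$ show that
$\eth$ and $\eth'$ preserve the kernel of $\tho$. On this kernel
\begin{equation}\label{comm}
[\eth,\eth']F=2j\,\Phi_{11}F\qquad\mbox{if $F$ has spin weight $-j$.}
\end{equation}

\begin{lemma}\label{four}
Let $Q(f,b)=3|f|^2+3|b|^2-2\re(b\bar f)$, a positive definite form. Then
$\psi$ and $b$ lie in the kernel of $\tho$, and
\begin{gather}
\eth h=0,\qquad \eth b=-2\Phi_{11}\psi,\label{nil}\\
2\bar\psi\,\eth'b+\bar h(11b+f)=0,\label{A}\\
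Q(f,b)+24|h|^2+20\re(\bar\psi\,\eth'h)+8\Phi_{11}|\psi|^2=0 .\label{B}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{dY}) we now have $\nabla_eY_0=s^3\theta_eb$, $[\nabla_eY_1]_1=0$ and
$[\nabla_eY_1]_2=-3\theta_eh$. Equation (\ref{Ba}) with $i=j=1$ gives
$\eth h=0$. Equation (\ref{Bb}) with $j=0$ gives $\tho b=0$ and
$\eth b=-2\Phi_{11}\psi$. Using also (\ref{Bb}) with $(i,j)=(0,1)$, we find
\[
Z_{00}=s^4\eth'b,\qquad [Z_{01}]_3=-4\eth'h-2\Phi_{11}\psi,
\]
\[
[Z_{10}]_3=-2\Phi_{11}\psi,\qquad [Z_{11}]_2=0 .
\]
Since $\tilde\kappa_k=0$ and
$\theta_k\bar\psi=t\bar f+s\bar h+st\,\tho'\bar\psi$, formula (\ref{W}) gives
\begin{gather*}
W_{42}=12\bar hb+24\bar\psi\,\eth'b,\qquad W_{24}=12\bar fh,\\
W_{33}=16\bar fb-4|b|^2+12|h|^2-160\bar\psi\,\eth'h-32\Phi_{11}|\psi|^2 .
\end{gather*}
By (\ref{V}),
\begin{align*}
V_{42}&=120\bar hb+W_{42}+\overline{W_{24}},\\
V_{33}&=-48(|h|^2+|f|^2)-40(|b|^2+9|h|^2)+2\re W_{33}-64\Phi_{11}|\psi|^2 .
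\end{align*}
The left sides of (\ref{A}) and (\ref{B}) are $V_{42}/12$ and $-V_{33}/16$.
\end{proof}

For comparison with \cite{CM88,CMS}, note that in a dyad with constant $\psi$
one has $h=2\beta\psi$, $f=2\alpha\psi$ and $b=2(\alpha+2\pi)\psi$.

\section{The case $\Phi_{11}=0$}\label{flat}

In this section $\Phi_{11}$ vanishes identically. The next two lemmas show
that this is impossible.

\begin{lemma}\label{hzero}
If $\Phi_{11}=0$, then $h=f=b=0$.
\end{lemma}

\begin{proof}
All quantities in this proof lie in the kernel of $\tho$, so $\eth$ and
$\eth'$ commute on them. Write $h_j,f_j,b_j$ for the results of applying
$\eth'$ to $h,f,b$ a total of $j$ times. By (\ref{nil}),
\[
\eth h_j=\eth b_j=0,\qquad \eth f_j=h_{j+1}.
\]
Applying $\eth\eth'$ to (\ref{B}) once, and then once more, gives
\begin{align}
Q(f_1,b_1)+47|h_1|^2+\re\bigl[(26f-2b)\bar h_2\bigr]&=0,\label{B1}\\
Q(f_2,b_2)+76|h_2|^2+\re\bigl[(32f_1-4b_1)\bar h_3\bigr]&=0.\label{B2}
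\end{align}
Suppose that $h\neq0$ on some open set. At every point of this set,
$h_1\neq0$ by (\ref{B}), and then $h_2\neq0$ by (\ref{B1}).

Put $y=\psi/h$ and $r=\eth'y$. Then $\eth y=1$, $\eth r=0$ and $f=h_1y+rh$,
and (\ref{A}) becomes
\begin{equation}\label{A1}
2\bar yb_1+11b+h_1y+rh=0 .
\end{equation}
Applying $\eth$ gives $2\bar rb_1+h_1=0$, so $r$ and $b_1$ vanish nowhere.
Applying $\eth$ again gives $\eth\bar r=0$. Hence $r$ and $\bar r$ are
annihilated by both $\eth$ and $\eth'$, and for $j\geq1$
\begin{equation}\label{fb}
b_j=-\frac{h_j}{2\bar r},\qquad f_j=h_{j+1}y+(j+1)rh_j .
\end{equation}
Let $x=|r|^2>0$ and $\zeta=\bar y-\bar ry$, so that $\eth\zeta=0$ and
$\eth'\zeta=1-x$. Equation (\ref{A1}) now reads $2\zeta b_1+11b+rh=0$. Its
first two $\eth'$-derivatives give
\[
2\zeta h_2+(13-4x)h_1=0,\qquad 2\zeta h_3+(15-6x)h_2=0 .
\]
The numbers $13-4x$ and $15-6x$ cannot both vanish, so $\zeta\neq0$. The first
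equation then shows that $13-4x\neq0$. With $z=-h_2/(2\zeta)\neq0$ we have
\[
h_1=\frac{4\zeta^2z}{13-4x},\qquad h_2=-2\zeta z,\qquad h_3=(15-6x)z .
\]
Substitute these values and (\ref{fb}) into (\ref{B2}), and divide by $|z|^2$.
The result is
\begin{equation}\label{quad}
Q(v,\zeta/\bar r)+304|\zeta|^2+(15-6x)\re(E\zeta^2-64\zeta y)=0,
\end{equation}
where $v=(15-6x)y-6r\zeta$ and $E=(256r+8/\bar r)/(13-4x)$. We have
\[
\eth v=15-6x,\qquad \eth'v=9r,\qquad
\eth\eth'(\zeta y)=1-x,\qquad \eth\eth'(E\zeta^2)=0 .
\]
Applying $\eth\eth'$ to (\ref{quad}) therefore gives
\begin{align*}
0={}&3(15-6x)^2+243x+\frac{3(1-x)^2}{x}-18(1-x)\\
&+304(1-x)^2-64(15-6x)(1-x)\\
={}&28x^2+460x+\frac3x-5 .
\end{align*}
This is absurd, since $460x+3/x>5$ for $x>0$. Thus $h=0$ identically, and
(\ref{B}) gives $f=b=0$.
\end{proof}

\begin{lemma}\label{last}
The equations $\Phi_{11}=h=f=b=0$ cannot hold on a non-empty open set.
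\end{lemma}

\begin{proof}
Suppose that they do, and rescale the dyad so that $\psi=1$. Then
$\epsilon=\alpha=\beta=\pi=0$ and $d=2\gamma+4\mu$, and $\tho,\eth,\eth'$
reduce to $D,\delta,\bar\delta$. Put $\Phi_{21}=10w$. By (\ref{Bi2}),
$Dw=\delta w=\bar\delta w=0$. The Ricci identities give
\begin{equation}\label{Ric}
\begin{gathered}
D\gamma=D\mu=D\lambda=0,\\
\delta\gamma=10\bar w,\qquad \bar\delta\gamma=1,\qquad
\delta\lambda-\bar\delta\mu=10w-1 .
\end{gathered}
\end{equation}
Equation (\ref{Bb}) with $i=j=1$ gives $\delta d=-20\bar w$. Since $d$ has
type $\{-3,-1\}$, formula (\ref{W}) reduces to
\[
W=40(\bar\delta d)s^4t^3-8(\delta d)s^3t^4
-8\bigl(\Delta d+(3\gamma+2\bar\gamma)d\bigr)s^4t^4 .
\]
Hence $0=V_{43}=40\bar\delta d+160w+320w$. Together with (\ref{Ric}) this
yields
\begin{equation}\label{der}
\begin{gathered}
\delta d=-20\bar w,\qquad \bar\delta d=-12w,\\
\delta\mu=-10\bar w,\qquad \bar\delta\mu=-3w-\tfrac12,\qquad
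\delta\lambda=7w-\tfrac32 .
\end{gathered}
\end{equation}
The equation $V_{44}=0$, divided by $-8$, is
\begin{equation}\label{V44}
6|\mu|^2+6|\lambda|^2+5|d|^2+2\re\bigl[(3\gamma+2\bar\gamma)d\bigr]
+2\Delta\re d+2\Phi_{22}=0 .
\end{equation}

We apply $\delta\bar\delta$ to each term. The operators $\delta$ and
$\bar\delta$ commute on functions annihilated by $D$, so (\ref{Ric}) and
(\ref{der}) give
\begin{align*}
\delta\bar\delta|\mu|^2&=109|w|^2+3\re w+\tfrac14,\\
\delta\bar\delta|\lambda|^2&=49|w|^2-21\re w+\tfrac94+|\bar\delta\lambda|^2,\\
\delta\bar\delta|d|^2&=544|w|^2,\\
\delta\bar\delta\re\bigl[(3\gamma+2\bar\gamma)d\bigr]&=-760|w|^2-84\re w .
\end{align*}
For the last two terms we use the commutator
\[
\bar\delta\Delta-\Delta\bar\delta
=-\nu D+\lambda\delta+(\bar\mu+\gamma-\bar\gamma)\bar\delta .
\]
Its conjugate shows that $\delta\Delta w=0$. As $\bar\delta\re d=-16w$, the
commutator and (\ref{Bi3}) give, respectively,
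\begin{align*}
\bar\delta\Delta\re d
&=-16\bigl(\Delta w+\lambda\bar w+(\bar\mu+\gamma-\bar\gamma)w\bigr),\\
\bar\delta\Phi_{22}&=10\Delta w+20(\gamma+\bar\mu)w+20\lambda\bar w-d .
\end{align*}
Consequently
\[
\delta\bar\delta\Delta\re d=-224|w|^2+48\re w,\qquad
\delta\bar\delta\Phi_{22}=280|w|^2-20\re w .
\]
Adding the six results with the coefficients in (\ref{V44}), we obtain
\begin{align*}
0&=6|\bar\delta\lambda|^2+2260|w|^2-220\re w+15\\
&=6|\bar\delta\lambda|^2+1050|w|^2+10|11w-1|^2+5,
\end{align*}
a contradiction.
\end{proof}

\section{The case $\Phi_{11}\neq0$}\label{curved}

By Section \ref{flat}, $\Phi_{11}$ does not vanish identically. We may
therefore restrict to an open set on which it vanishes nowhere.

Let $\mathcal P_j$ be the set of weighted scalars $F$ of spin weight $-j$ with
$\tho F=0$ and $\eth^{j+1}F=0$. Define the {\it leading coefficient} of
$F\in\mathcal P_j$ to be $\langle F\rangle=\eth^jF/j!$; it may be zero. By
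Leibniz' rule, $\mathcal P_i\mathcal P_j\subset\mathcal P_{i+j}$ and
$\langle FG\rangle=\langle F\rangle\langle G\rangle$. For $F\in\mathcal P_j$,
equations (\ref{Bi1}) and (\ref{comm}) give
\[
\eth^{j+1}\eth'F=\sum_{i=0}^j\eth^{j-i}[\eth,\eth']\eth^iF
=\sum_{i=0}^j2(j-i)\Phi_{11}\eth^jF=j(j+1)\Phi_{11}\eth^jF .
\]
Hence
\begin{equation}\label{lead}
\eth'F\in\mathcal P_{j+1},\qquad
\langle\eth'F\rangle=j\,\Phi_{11}\langle F\rangle .
\end{equation}

By (\ref{nil}), $\psi\in\mathcal P_1$ and $b\in\mathcal P_2$, with
$\langle\psi\rangle=h$ and $\langle b\rangle=-\Phi_{11}h$. Put
$M=\eth'b\in\mathcal P_3$ and $N=11b+f\in\mathcal P_2$. From (\ref{lead}),
\[
\begin{aligned}
\langle M\rangle&=-2\Phi_{11}^2h,&\qquad
\langle\eth'M\rangle&=-6\Phi_{11}^3h,\\
\langle N\rangle&=-10\Phi_{11}h,&
\langle\eth'N\rangle&=-20\Phi_{11}^2h .
\end{aligned}
\]
Since $\eth'\bar\psi=\bar h$ and $\eth'\bar h=0$, equation (\ref{A}) and its
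$\eth'$-derivative are
\[
2\bar\psi M+\bar hN=0,\qquad 2\bar\psi\,\eth'M+\bar h(2M+\eth'N)=0 .
\]
As $\bar\psi\neq0$, the determinant of this linear system vanishes:
\[
M(2M+\eth'N)-N\eth'M=0 .
\]
The left side lies in $\mathcal P_6$, and its leading coefficient is
$(48-60)\Phi_{11}^4h^2$. It follows that $h=0$ throughout the open set.

Now (\ref{A}) gives $\eth'b=0$. By (\ref{Bi1}), (\ref{comm}) and (\ref{nil}),
\[
0=\eth\eth'b=\eth'\eth b+4\Phi_{11}b=2\Phi_{11}(2b-f),
\]
so $f=2b$. But $\eth f=\eth'h+2\Phi_{11}\psi=2\Phi_{11}\psi$, whereas
$\eth(2b)=-4\Phi_{11}\psi$. This contradicts $\Phi_{11}\psi\neq0$, and Theorem
\ref{main} is proved. \qed

\section{Conclusion}

Conditions III and V are already incompatible with Petrov type III. The
six-index condition and the machine computations of \cite{CMS} can therefore be
dispensed with in Theorem \ref{main}. The passage to the non-self-adjoint
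equation still rests on Theorem \ref{ams}, whose published proof uses computer
algebra and which we have not tried to simplify.

\end{document}
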